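\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\hh}{\tfrac12}
\newcommand{\LL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Large increments of the argument of the zeta-function]{Large increments of the argument of the Riemann zeta-function\\ and its iterates throughout the critical strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n(\sigma,t)$ be the $n$-th iterated integral of $\frac1\pi\arg\zeta(\sigma+it)$. Assuming the Riemann hypothesis, Chirre and Mahatab found large values of $S_n(\sigma,t+h)-S_n(\sigma,t)$ on $[T^\beta,T]$ when $h$ and $\sigma-\frac12$ are at most $1/\log\log T$. We prove a single lower bound, with both signs, for all $n\ge0$, $\frac12\le\sigma\le1$ and $0<h\le1$. It contains their theorem, and for $n=0$ it is larger by a factor of up to $(\log T)^{1/2-o(1)}$. For $n\le2$ it is unconditional as soon as $\sigma-\frac12\gg1/\log\log T$. The larger bound for $n=0$ is also unconditional, and holds in every interval $[T,T+T^\theta]$ with $\theta>\frac12$.
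\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the increments of the argument of $\zeta(s)$ and of its iterates, uniformly in the abscissa and in the length of the step.

\subsection{The functions $S_n(\sigma,t)$}
We define $\log\zeta(s)$ by horizontal continuation from the right, taking the mean of the two one-sided limits at the ordinate of a zero. For $\sigma\ge\hh$ put
\[
\LL_0(s)=\log\zeta(s),\qquad \LL_n(s)=\int_0^\infty\LL_{n-1}(s+v)\d v,\qquad \widetilde S_n(\sigma,t)=\tfrac1\pi\im\{i^n\LL_n(\sigma+it)\}.
\]
The argument function is $S=S_0=\widetilde S_0$, and its iterates are
\[
S_n(\sigma,t)=\int_0^tS_{n-1}(\sigma,\tau)\d\tau+\delta_{n,\sigma},\qquad\delta_{n,\sigma}=\widetilde S_n(\sigma,0^+).
\]
These are the functions of \cite{CM}. Away from the ordinates of the zeros with real part at least $\sigma$ we have $\partial_t\widetilde S_n=\widetilde S_{n-1}$. The function $\widetilde S_1$ is continuous in $t>0$, and under the Riemann hypothesis (RH) so is every $\widetilde S_n$ with $n\geq1$. Hence
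\begin{equation}\label{same}
S_n=\widetilde S_n\qquad\text{if $n\le1$, or if RH holds.}
\end{equation}
We write $\log_2=\log\log$ and $\log_3=\log\log\log$.

\subsection{Large values near the critical line}
Building on work of Bondarenko and Seip \cite{BS1,BS2} and of Chirre \cite{C}, Chirre and Mahatab \cite[Theorem 1]{CM} proved under RH that
\begin{equation}\label{old}
\max_{T^\beta\le t\le T}\delta_n\{S_n(\sigma,t+h)-S_n(\sigma,t)\}\gg h\,\frac{(\log T)^{1/2}(\log_3T)^{1/2}}{(\log_2T)^{n-1/2}}
\end{equation}
when $h$ and $\sigma-\hh$ lie in $[0,1/\log_2T]$, with $\sigma>\hh$ if $n=0$. The sign $\delta_n$ is arbitrary for odd $n$ and prescribed for even $n$. Zhao \cite{Z} recently obtained both signs for all $n\ge1$, again under RH and in the same range.

For $n=0$, $\sigma=\hh$ and $1/\log T\le h\le1/\log_2T$, Selberg found increments $\gg(h\log T)^{1/2}$ of both signs on $[T,2T]$ under RH. A proof is in Tsang \cite{T}, who also obtained $(h\log T)^{1/3}$ unconditionally. Inoue, Kobayashi and Toma \cite{IKT} gave an explicit constant in the conditional bound.

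\subsection{Large values in the critical strip}
Let $y=\log T\log_2T$, and define
\begin{equation}\label{V}
V_n=V_n(\sigma,h,T)=\Bigg(\log T\sum_{y<p\le T}\frac{\sin^2(\frac h2\log p)}{p^{2\sigma}(\log p)^{2n}\log(ep/y)}\Bigg)^{1/2}.
\end{equation}

\begin{theorem}\label{main}
Fix an integer $n\ge0$ and numbers $0<\beta<1$ and $\varepsilon>0$. Let $T$ be large, $\hh\le\sigma\le1$ and $0<h\le1$. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(i)] the Riemann hypothesis is true;
\item[(ii)] $n\le2$ and $\sigma\ge\hh+\varepsilon/\log_2T$;
\item[(iii)] $n=0$ and $h+\sigma-\hh\le1/(\log_2T\log_3T)$.
\end{enumerate}
Then, for each choice of sign and uniformly in $\sigma$ and $h$,
\[
\sup_{T^\beta\le t\le T}\pm\{S_n(\sigma,t+h)-S_n(\sigma,t)\}\gg V_n(\sigma,h,T).
\]
\end{theorem}

Lemma \ref{size} gives the order of $V_n$ in all cases. With $J=\min\{\log_2T,(\sigma-\hh)^{-1}\}$, it shows that
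\begin{equation}\label{explicit}
V_n\gg\min\{1,h\log_2T\}\,\frac{(\log T)^{1-\sigma}(\log J)^{1/2}}{(\log_2T)^{n+\sigma}}\qquad\text{if } h\le\frac1{\log_2T}\ \text{ or }\ h\ge J^{-1/2}.
\end{equation}
So Theorem \ref{main} contains \eqref{old} and Zhao's theorem. For $n=0$ the large primes in \eqref{V} contribute a second term, which dominates in case (iii). We obtain this term in short intervals and without hypothesis.

\begin{theorem}\label{short}
Fix $\hh<\theta\le1$. Let $T$ be large, $0<h\le1/\log_2T$ and $\hh\le\sigma\le\hh+1/\log_2T$. Then
\[
\sup_{T\le t\le T+T^\theta}\pm\{S(\sigma,t+h)-S(\sigma,t)\}\gg h\bigg(\frac{\log T}{h+\sigma-\frac12+1/\log T}\bigg)^{1/2}.
\]
Under RH this holds for every fixed $0<\theta\le1$.
\end{theorem}

If $h$ and $\sigma-\hh$ are at most $(\log T)^{-\alpha}$, where $0<\alpha\le1$, this exceeds \eqref{old} by a factor of at least $(\log T)^{\alpha/2-o(1)}$. Case (ii) of Theorem \ref{main} comes from an unconditional statement for every $n$ and every direction.

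\begin{theorem}\label{long}
Fix $n$, $\beta$, $\varepsilon$ as in Theorem \ref{main}. Let $T$ be large, $\hh+\varepsilon/\log_2T\le\sigma\le1$, $0<h\le1$ and $|\omega|=1$. Then there is an interval $[t,t+h]\subset[T^\beta,T]$, containing no ordinate of a zero with real part at least $\sigma$, such that
\[
\re\big\{\omega\big(\LL_n(\sigma+i(t+h))-\LL_n(\sigma+it)\big)\big\}\gg V_n(\sigma,h,T).
\]
\end{theorem}

\begin{corollary}\label{cor}
Unconditionally, and uniformly for $\hh+\varepsilon/\log_2T\le\sigma\le1$ and $|\omega|=1$,
\begin{align*}
\sup_{T^\beta\le t\le T}\re\{\omega\log\zeta(\sigma+it)\}&\gg\big|\log(\sigma-\hh)\big|^{1/2}\,\frac{(\log T)^{1-\sigma}}{(\log_2T)^\sigma},\\
\sup_{T^\beta\le t\le T}\re\Big\{\omega\frac{\zeta'}\zeta(\sigma+it)\Big\}&\gg\big|\log(\sigma-\hh)\big|^{1/2}(\log T\log_2T)^{1-\sigma}.
\end{align*}
\end{corollary}

For fixed $\sigma<1$ the first order of magnitude is due to Montgomery \cite{M}. His constant, like that of Jaskari \cite{J}, tends to $0$ as $\sigma\to\hh$. The growing factor was obtained for $\omega=1$ in \cite{BS3}. For the logarithmic derivative at fixed $\sigma$, see Yang \cite{Y}.

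\subsection{Limitations}
For $n\ge1$ and $\sigma$ bounded away from $1$, the random models of \cite{FGH,M} suggest that the true order is given by \eqref{V} without the factor $\log(ep/y)$. Theorem \ref{main} reaches this order when $\sigma$ is bounded away from $\hh$. In the range of \eqref{old} it falls short by a factor $(\log_2T/\log_3T)^{1/2}$, and we have not been able to close this gap. The diagonal terms of a resonator with at most $T$ terms cannot close it, by the following result (compare the upper bounds in \cite{BT,IKT,So}).

\begin{proposition}\label{limit}
Fix $n\ge0$ and $\sigma_0<1$. Let $\hh\le\sigma\le\sigma_0$ and $0<h\le1$. If $f$ is supported on at most $T$ positive integers, of any size, and $\sum|f(m)|^2=1$, then
\[
\sum_{p\le T}\frac{|\sin(\frac h2\log p)|}{p^\sigma(\log p)^n}\sum_m|f(m)f(mp)|\ll V_n(\sigma,h,T).
\]
\end{proposition}

For $n\le2$ we still need RH when $\sigma<\hh+\varepsilon/\log_2T$, except in case (iii). For $n\ge4$ some hypothesis is unavoidable: if RH fails, then $S_{n-1}(\hh,t)\gg t^{n-3}$ by a result of Fujii \cite{F}, so the increments of $S_n(\hh,t)$ are eventually positive.

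\subsection{Sketch of the proof}
We average the increments against a non-negative kernel which selects a band of primes and makes all their coefficients non-negative. Modulated kernels of this kind go back to Montgomery \cite{M} and appear in \cite{CM,J,Z}. Here the band is adapted to $\sigma$ and $h$, and the kernel is itself differenced. The resulting prime sum is made large by the resonance method \cite{So}, in a version of its long form \cite{A,BS1}.

Without RH, we must show that the resonator gives little weight to neighbourhoods of zeros far from the critical line. We detect such zeros by sums over primes alone, in the spirit of Tur\'an \cite{Tu} (see also \cite{MP}). Lemma \ref{crit} needs only the primes up to $T^{1/2+\epsilon}$, and the sums that occur in it can be estimated against a long resonator.

\smallskip
From now on $L=\log T$, $\ell=\log_2T$ and $a=\sigma-\hh$. The non-trivial zeros, counted with multiplicity, are $\rho=\hh+b+i\gamma$. We put $\widehat K(x)=\int K(u)e^{-ixu}\d u$, and similarly for measures. Also $\Delta_hF(t)=F(t+\frac h2)-F(t-\frac h2)$. A \emph{dyadic} number is one of $1,2,4,\dots$. Implied constants may depend on $n,\beta,\varepsilon,\theta$.

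In proving the lower bounds we may assume that $h\ge1/L$. Indeed, if $h<1/L$, choose an integer $q$ with $1/L\le qh\le2/L$. An increment of step $qh$ is a sum of $q$ increments of step $h$, and each claimed bound for $qh$ is $\asymp q$ times the bound for $h$.

\section{Convolution formulas}
Given $\xi\ge\ell$ and $0<h\le1$, put
\[
w(x)=|\sin(h\xi/2)|+\min\{1,hx\}\qquad(x\ge1).
\]
The mean of $\sin^2(\frac h2(\xi+v))$ over $x\le v\le2x$ is
\[
\frac12\Big(1-\cos\big(h(\xi+\tfrac32x)\big)\frac{\sin(hx/2)}{hx/2}\Big)\asymp w(x)^2.
\]
On this interval the function and its derivative are $O(w(x)^2)$. So the prime number theorem and partial summation give
\begin{equation}\label{block}
\sum_{x<\log p-\xi\le2x}\frac{\sin^2(\frac h2\log p)}p\asymp\frac{x\,w(x)^2}{\xi+x}.
\end{equation}

\begin{lemma}\label{size}
Take $\xi=\log y$, and put
\[
U=\frac{y^{1-\sigma}}{\ell^{n+1}}\Big(\sum_{x\le J\ \mathrm{dyadic}}w(x)^2\Big)^{1/2}.
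\]
If $n=0$ and $h,a\le1/\ell$, then $V_n\asymp U+h\big(L/(h+a+1/L)\big)^{1/2}$. In all other cases $V_n\asymp U$.
\end{lemma}
\begin{proof}
By \eqref{block}, the primes with $x<\log(p/y)\le2x$ contribute to $V_n^2$ an amount
\[
\ll Ly^{-2a}e^{-2ax}w(x)^2(\ell+x)^{-2n-1},
\]
and this is the exact order when $x\le\min\{1/a,L/3\}$. The primes in $(y,ey]$ satisfy the upper bound with $x=1$. Thus the blocks with $x\le J$ contribute $\asymp U^2$.

For $x>J$ we have $w(x)\le w(J)x/J$. Hence the remaining blocks contribute $O(U^2)$ if $a>1/\ell$ or $n\ge1$. If $n=0$ and $a\le1/\ell$, then $y^{-2a}\asymp1$, and $w(x)\asymp\min\{1,hx\}$ for $x\ge\ell/2$. The blocks with $x\ge\ell/2$ then contribute $\ll L/\ell\ll U^2$ if $h>1/\ell$, and $\asymp h^2L\min\{1/h,1/a,L\}$ otherwise.
\end{proof}

This proves \eqref{explicit}, since $w(x)\asymp h\ell$ when $h\le1/\ell$ and $x\le J$, while $w(x)\asymp1$ when $hx\ge1$.

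Our starting point is a formula of Selberg \cite{Se}; see \cite[Lemma 5 and its proof]{T}. If $\widehat K\in C_c^\infty(\mathbb R)$, $\sigma\ge\hh$ and $t>0$, then
\begin{equation}\label{ST}
\begin{split}
\int_{-\infty}^\infty\log\zeta(\sigma+i(t+u))K(u)\d u={}&\sum_{m\ge2}\frac{\Lambda(m)\widehat K(\log m)}{m^{\sigma+it}\log m}+2\pi\sum_{b>a}\int_0^{b-a}K(\gamma-t-iv)\d v\\
&-2\pi\int_0^{\max\{0,1-\sigma\}}K(-t-iv)\d v.
\end{split}
\end{equation}

Fix a smooth function $0\le\varphi\le1$, supported in $[-1,3]$ and equal to $1$ on $[0,2]$, and define $k$ by $\widehat k=\varphi$. Fix also $k_0$ with $\widehat k_0\in C_c^\infty(-\frac1{10},\frac1{10})$ and
\[
k_0(u)\ge\sup_{|v-u|\le1}\big(|k(v)|+|k'(v)|\big).
\]
To obtain $k_0$, take the same supremum over $|v-u|\le2$, and convolve it with a function $\chi\ge0$ such that $\widehat\chi\in C_c^\infty(-\frac1{10},\frac1{10})$ and $\int_{-1}^1\chi=1$.

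Let $1\le D<\xi\le L$, $1/L\le h\le1$ and $|\omega|=1$. Put $k_1(u)=De^{i\xi u}k(Du)$ and, for real $u$,
\[
K_0(u)=Dk_0\big(D(u+\tfrac h2)\big)+Dk_0\big(D(u-\tfrac h2)\big),\qquad K(u)=K_0(u)+\frac{\re\{\overline\omega\,\Delta_hk_1(u)\}}{2w(D)}.
\]
We have $|\Delta_hk_1|\le2w(D)K_0$, by the mean value theorem if $hD\le1$ and trivially otherwise. Therefore
\begin{equation}\label{pos}
K\ge0,\qquad\int_{-\infty}^\infty K(u)\d u\ll1.
\end{equation}
The function $K$ extends to an entire function, and for every $j\ge0$,
\begin{equation}\label{decay}
K(u-iv)\ll_jL^2e^{4\xi|v|}(1+|u|)^{-j}.
\end{equation}

\begin{proposition}\label{conv}
For $\hh\le\sigma\le1$ and $T^\beta\le t\le2T$,
\[
\int_{-L}^L\re\{\omega\,\Delta_h\LL_n(\sigma+i(t+u))\}K(u)\d u=\mathcal D(t)+\mathcal E(t)+\mathcal Z(t)+O(L^{-10}),
\]
where $\Delta_h$ acts on $t$, and
\begin{gather*}
\mathcal D(t)=\sum_{m\ge2}d_m\cos(t\log m),\qquad d_m=\frac{\Lambda(m)\sin^2(\frac h2\log m)}{w(D)\,m^\sigma(\log m)^{n+1}}\,\varphi\Big(\frac{\log m-\xi}D\Big)\ge0,\\
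\mathcal E(t)=\re\sum_{2\le m\le e^{D/10}}e_mm^{-it},\qquad e_m\ll h\Lambda(m)m^{-\sigma},\\
\mathcal Z(t)=-2\pi\re\Big\{\omega\sum_{b>a}\int_0^{b-a}\frac{(b-a-v)^n}{n!}(\Delta_hK)(\gamma-t-iv)\d v\Big\}.
\end{gather*}
The coefficients $e_m$ do not depend on $t$.
\end{proposition}
\begin{proof}
Integrate \eqref{ST} $n$ times in $\sigma$, apply $\Delta_h$, multiply by $\omega$ and take real parts. The operator $\Delta_h$ multiplies $m^{-it}$ by $-2i\sin(\frac h2\log m)$, and for $x>0$ we have
\[
\widehat K(x)=\widehat K_0(x)+\frac{i\,\overline\omega\sin(hx/2)}{2w(D)}\,\varphi\Big(\frac{x-\xi}D\Big).
\]
These two terms give $\mathcal E$ and $\mathcal D$. The pole and the range $|u|>L$ contribute $O(L^{-10})$, by \eqref{decay} and the standard bound $\int_v^{v+1}|\LL_n(\sigma+iu)|\d u\ll\log(|v|+2)$.
\end{proof}

\section{The resonator}
Let $\kappa>0$ be sufficiently small in terms of $\beta,\varepsilon,\theta$. Suppose that we are given a finite set of primes $\PP$ and numbers $q_p$ such that
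\begin{equation}\label{entropy}
T^{-\kappa/2}\le q_p\le\hh,\qquad\sum_{p\in\PP}q_p\log(e/q_p)\le\kappa L/10.
\end{equation}
For $m$ dividing $\prod_{p\in\PP}p$, define $f(m)>0$ by
\[
f(m)^2=\prod_{p\mid m}q_p\prod_{p\in\PP,\ p\nmid m}(1-q_p),
\]
and let $\M$ be the set of those $m$ with $f(m)^2\ge T^{-\kappa}$.

\begin{lemma}\label{res}
We have $|\M|\le T^\kappa$, and $\sum_{m,\,mp\in\M}f(m)f(mp)\ge\frac14\sqrt{q_p}$ for every $p\in\PP$.
\end{lemma}
\begin{proof}
The function $f^2$ is a probability distribution, which gives the first claim. Its entropy is at most $\kappa L/10$. By Markov's inequality, $f(m)^2\ge T^{-\kappa/2}$ with probability at least $\frac45$. So with probability at least $\frac14$ this holds together with $p\nmid m$. For such $m$ we have $f(mp)\ge\sqrt{q_p}f(m)$, and both $m$ and $mp$ lie in $\M$.
\end{proof}

Fix a non-negative $\phi\in C_c^\infty(-\hh,\hh)$ with $\|\phi\|_2=1$. Let $H=T^{\theta-\kappa}$ and $\phi_m(x)=\sqrt H\phi(H(x-\log m))$. We use two measures of the form $\mathrm d\mu=\frac1{2\pi}|\widehat g(t)|^2\d t$. In both, $\|g\|_2\le1$ and $g$ is supported in the union of the supports of the $\phi_m$, $m\in\M$. Since $\widehat\mu(v)=\int g(x)\overline{g(x+v)}\d x$, we have
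\begin{equation}\label{spec}
\mu(\mathbb R)\le1,\qquad\mathrm d\mu\le\frac{T^\kappa}H\d t,\qquad\widehat\mu\text{ is supported on at most $T^{2\kappa}$ intervals of length }\frac2H.
\end{equation}

\subsection{The long resonator}\label{slong}
Take $\theta=1$, $I=[2T^\beta,T/2]$ and
\[
g=\Big(\sum_{m\in\M}f(m)^2\phi_m^2\Big)^{1/2}.
\]
This is a smooth form of the construction in \cite{BS1}. The measure $\mu$ is even. By the Cauchy--Schwarz inequality and Lemma \ref{res},
\begin{equation}\label{bias}
\widehat\mu(\log m)\ge0\quad(m\ge2),\qquad\widehat\mu(\log p)\ge\tfrac14\sqrt{q_p}\quad(p\in\PP).
\end{equation}
Also $|g'|^2\le\sum f(m)^2(\phi_m')^2$ almost everywhere, so $\int t^2\d\mu\ll H^2$. Together with \eqref{spec}, this gives
\begin{equation}\label{tail}
\mu\{t:|t|\notin I\}\ll T^{\beta+2\kappa-1}+T^{-2\kappa}\ll T^{-\kappa}.
\end{equation}

\subsection{The short resonator}\label{sshort}
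Suppose that every $m\in\M$ is at most $T^{2\kappa}$ and has at most $\lambda$ prime factors. Take $\beta=\hh$, $T_0=T+T^\theta/2$, $I=[T_0-T^\theta/4,T_0+T^\theta/4]$ and
\[
g(x)=\sum_{m\in\M}f(m)\phi_m(x)e^{iT_0(x-\log m)}.
\]
Then $\widehat g(t)=H^{-1/2}\widehat\phi((t-T_0)/H)R(t)$, where $R(t)=\sum_{m\in\M}f(m)m^{-it}$. Hence $\mu(\mathbb R\setminus I)\ll T^{-10}$. The functions $m^{-it}$ with $m\le H/2$ are orthonormal for the weight $|\widehat\phi((t-T_0)/H)|^2/(2\pi H)$. In particular,
\begin{equation}\label{diag}
\widehat\mu(\log m)=\sum_{j,\,jm\in\M}f(j)f(jm)\qquad(m\le T^\kappa).
\end{equation}

\section{Zeros off the critical line}
This section is not needed under RH. Assume that $\hh<\theta\le1$, and put
\[
\delta=\tfrac1{10}(\theta-\hh),\qquad B=\max\{8/\delta,1/\beta\},\qquad Y_0=\delta L,\qquad Y_1=(\hh+5\delta)L.
\]
Fix a smooth non-increasing function $\psi$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[1+\delta,\infty)$. Define
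\[
Q_Y(s)=\sum_m\frac{\Lambda(m)}{m^s}\psi\Big(\frac{\log m}Y\Big),\qquad G_Y=\frac{\zeta'}\zeta+Q_Y,\qquad\Psi(z)=-\int\psi'(x)e^{xz}\d x.
\]
Then $\Psi(z)\ll_jE(\re z)(1+|z|)^{-j}$ for every $j$, where $E(x)=\max\{e^x,e^{2x}\}$. We have
\[
Q_Y(s)=-\frac1{2\pi i}\int_{(2)}\frac{\zeta'}\zeta(s+z)\Psi(Yz)\frac{\mathrm dz}z.
\]
Moving the contour to the left gives
\begin{equation}\label{EF}
G_Y(s)=\sum_\rho\frac{\Psi(Y(\rho-s))}{s-\rho}+O(T^{-1})
\end{equation}
for $1\le Y\le L$, $|\re s-\hh|\le1$ and $T^\beta/2\le\im s\le4T$. The error term accounts for the pole and the trivial zeros.

\begin{lemma}\label{crit}
There are positive constants $W,\epsilon_0,A,X_0$, depending only on $\theta$ and $\beta$, with the following property. Let $s_0=\hh+\eta+i\tau$, where $\eta\le\hh$, $X:=\eta L\ge X_0$ and $T^\beta\le\tau\le3T$. Suppose that every zero satisfies
\begin{equation}\label{Z}
Lb\le X+B\log(1+L|\gamma-\tau|).
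\end{equation}
Suppose also that, for some $Y\in[A/\eta,2A/\eta]$,
\begin{equation}\label{Hyp}
|Q_Y(s)|\le\epsilon_0L,\qquad|Q_{Y_1}(s)-Q_{Y_0}(s)|\le Le^{-\delta X/4}
\end{equation}
on the rectangle $\mathcal R$ given by $\eta\le\re s-\hh\le2\eta$, $|\im s-\tau|\le W\eta$. Then $\zeta(s_0)\ne0$, and
\[
\sum_\rho\big(1+|\gamma-\tau|/\eta\big)^{-2}\ll X.
\]
\end{lemma}

\begin{proof}
Put $\nu=\delta/4$, $r=c_0\nu\delta$, $W=5/r$ and $\epsilon_0=\nu\delta/(8W)$, where $c_0$ is a small absolute constant. We choose $A$ in Step 1, and $X_0$ last. Write
\[
s_1=s_0+r\eta,\qquad u_\rho=|\gamma-\tau|/\eta,\qquad\N=\sum_\rho|s_1-\rho|^{-2}.
\]
By \eqref{Z} and the symmetry of the zeros,
\begin{equation}\label{Z2}
|b|\le\eta\Big(1+\frac BX\log\big(X(1+u_\rho)\big)\Big).
\end{equation}
In particular $\sum(1+u_\rho)^{-2}\ll\eta^2\N$.

Let $|\im s-\tau|\le W\eta$, $d=\re(s_0-s)$ and $1/\eta\le Y'\le L$. Then $1+Y'|\rho-s|\gg_r1+u_\rho$, so \eqref{Z2} and the decay of $\Psi$ give
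\begin{equation}\label{Psi}
\Psi(Y'(\rho-s))\ll_rE(Y'd)X^{2BY'/L}(1+u_\rho)^{-1}.
\end{equation}
If moreover $(1+r)\eta\le|\re s-\hh|\le2\eta$, then $|s-\rho|\gg_r\eta(1+u_\rho)$ by \eqref{Z2}. In that case \eqref{EF} gives
\begin{equation}\label{G}
G_{Y'}(s)\ll_rE(Y'd)X^{2BY'/L}\,\eta\N+T^{-1}.
\end{equation}
These implied constants do not depend on $A$.

\smallskip\noindent\emph{Step 1: counting zeros.}
We use Selberg's pairing of $\rho$ with $\rho^*=1-\overline\rho$ \cite{Se}. Put $a_1=(1+r)\eta$ and $v=\gamma-\tau$. For large $X$, \eqref{Z2} gives $b^2\le(1-r)(a_1^2+v^2)$. Hence
\[
\re\Big(\frac1{s_1-\rho}+\frac1{s_1-\rho^*}\Big)=\frac{2a_1(a_1^2+v^2-b^2)}{|s_1-\rho|^2|s_1-\rho^*|^2}\ge\frac{r\eta}2\Big(\frac1{|s_1-\rho|^2}+\frac1{|s_1-\rho^*|^2}\Big).
\]
The partial fraction expansion of $\zeta'/\zeta$ now yields $r\eta\N\le2|\frac{\zeta'}\zeta(s_1)|+2L$.

Let $\mathcal R_1$ be the part of $\mathcal R$ with $\re s\ge\re s_1$. There $E(Yd)\le e^{-rA}$, and $X^{2BY/L}\le2$ for $X\geq X_0$. So if $A$ is large, \eqref{G} and \eqref{Hyp} give $|\zeta'/\zeta|\le\epsilon_0L+\frac14\epsilon_0r\eta\N+1$ on $\mathcal R_1$. Combining the two inequalities, we obtain
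\begin{equation}\label{step1}
r\eta\N\le3L,\qquad|\zeta'/\zeta|\le2\epsilon_0L\quad\text{on }\mathcal R_1.
\end{equation}
This proves the second assertion of the lemma.

\smallskip\noindent\emph{Step 2: the size of $\zeta$.}
Let $|s-s_1|\le2W\eta$ and $z_\rho=(s-s_1)/(s_1-\rho)$. By the Hadamard product and Stirling's formula,
\[
\log\Big|\frac{\zeta(s)}{\zeta(s_1)}\Big|=\sum_\rho\big(\log|1+z_\rho|-\re z_\rho\big)+\re\Big\{(s-s_1)\frac{\zeta'}\zeta(s_1)\Big\}+O(1).
\]
Each summand is at most $|z_\rho|^2/2$, so by \eqref{step1},
\begin{equation}\label{upper}
\log|\zeta(s)/\zeta(s_1)|\le(6W^2/r+1)X.
\end{equation}
Each summand is also at least $-e(|z_\rho|)$, where $e(x)=x^2$ for $x\le\hh$ and $e(x)=x+\log^+(1/|1-x|)$ otherwise. We have $\int_2^3e(vx)\d v\ll x^2$ for all $x>0$, and $(r\eta)^2\N\le3rX$. Averaging over the radius, we find a circle $\mathcal C$ with centre $s_1$ and radius in $[2r\eta,3r\eta]$ on which
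\begin{equation}\label{lower}
\log|\zeta(s)/\zeta(s_1)|\ge-C_0rX.
\end{equation}
Here $C_0$ is absolute. The circle $\mathcal C$ encloses $s_0$.

\smallskip\noindent\emph{Step 3: the maximum principle.}
Consider the holomorphic function
\[
F(s)=\frac{\zeta(s)G_{Y_0}(s)}{L\,\zeta(s_1)}
\]
on the rectangle $|\re s-\hh|\le(1+\nu)\eta$, $|\im s-\tau|\le W\eta$.

On the right side, \eqref{step1} gives $|\zeta(s)/\zeta(s_1)|\le e^{\nu\delta X/2}$. By \eqref{G} with $Y'=Y_1$ and by \eqref{Hyp}, we have there
\[
|G_{Y_0}|\le|G_{Y_1}|+|Q_{Y_1}-Q_{Y_0}|\ll LX^{2B}e^{-\nu(1/2+5\delta)X}.
\]
On the left side, the functional equation gives $\zeta(s)\ll e^{(1+\nu)X}|\zeta(1-\overline s)|$, and \eqref{G} gives $G_{Y_0}\ll LX^{2B}e^{2\delta(2+\nu)X}$. Thus
\[
\log|F|\le-\nu(\hh+4\delta)X\ \text{ on the right side},\qquad\log|F|\le(1+5\delta)X\ \text{ on the left side}.
\]
On the horizontal sides we use
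\[
\frac{\zeta(s)}{s-\rho}\ll_r\frac{\max_{|s'-s|\le\eta}|\zeta(s')|}{\eta(1+u_\rho)},
\]
which for $|s-\rho|<\eta/2$ follows from the maximum principle. With \eqref{EF}, \eqref{Psi} and \eqref{upper}, it gives $\log|F|\le7W^2X/r$ there.

Put $z=(s-s_0)/\eta$. Let $\alpha$ be the affine function with $\alpha(\nu)=-\nu(\hh+4\delta)$ and $\alpha(-2-\nu)=1+5\delta$. Its slope is at most $1$ in absolute value, and
\[
\alpha(0)=\frac\nu{2(1+\nu)}\big(1+5\delta-(2+\nu)(\hh+4\delta)\big)\le-\tfrac32\nu\delta.
\]
Since $|\re z|\le3$, we have $\re z^4\ge-648$ on the rectangle, and $\re z^4\ge W^4/2$ on its horizontal sides. Recalling that $W=5/r$, we see that the subharmonic function
\[
\log|F(s)|-rX\re z^4-X\alpha(\re z)
\]
is at most $648rX$ on the boundary, and hence inside.

On $\mathcal C$ we have $|z|\le4r$, so $\log|F|\le(-\frac32\nu\delta+653r)X$. If $c_0$ is small, \eqref{lower} now gives $|G_{Y_0}|\le Le^{-\nu\delta X}$ on $\mathcal C$. The number of zeros inside $\mathcal C$ is therefore
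\[
\frac1{2\pi i}\oint_{\mathcal C}G_{Y_0}(s)\d s\le3rXe^{-\nu\delta X}<1.\qedhere
\]
\end{proof}

\begin{proposition}\label{dens}
Let $\mu$ and $I$ be as in \S\ref{slong} or \S\ref{sshort}. Let $x_*\le L$ be a dyadic number exceeding a sufficiently large constant. Assume that $x_*\ge\varepsilon L/(4\ell)$ for the long resonator, and that $x_*\ge\lambda^{2/3}$ for the short one. Then there is a function $X(t)$ on $I$, with dyadic values in $[x_*,L]$, such that:
\begin{enumerate}
\item[(a)] every zero satisfies $Lb\le X(t)+B\log(1+L|\gamma-t|)$;
\item[(b)] $\sum_\rho(1+L|\gamma-t|/X)^{-2}\ll X$ whenever $X(t)\le X\le L$;
\item[(c)] $\mu\{t\in I:X(t)>x\}\ll e^{-\delta x/2}$ for all dyadic $x\ge x_*$.
\end{enumerate}
\end{proposition}
\begin{proof}
For dyadic $x\in[x_*,L/2]$, let $\mathcal B_x$ be the set of $t\in I$ for which one of the inequalities
\begin{equation}\label{bad}
|Q_{AL/x}(s+it)|>\epsilon_0L,\qquad|(Q_{Y_1}-Q_{Y_0})(s+it)|>Le^{-\delta x/2}
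\end{equation}
holds for some $s$ with $x\le L(\re s-\hh)\le4x$ and $L|\im s|\le e^{3x/B}$. For $x>L/2$ let $\mathcal B_x$ be empty. Define $X(t)$ as the least dyadic $x\ge x_*$ such that $t\notin\mathcal B_{x'}$ for all $x'\ge x$. Then \eqref{Hyp} holds whenever $X(t)\le X\le L/2$ and $L|\tau-t|\le e^{X/B}$, as one sees by taking $x\le X<2x$.

Let $\rho_0=\hh+b_0+i\gamma_0$ maximize $Lb-B\log(1+L|\gamma-t|)$. Then \eqref{Z} holds for $s_0=\rho_0$ and $X=Lb_0$. If the maximum exceeded $X(t)$, we would have $X>X(t)$ and $L|\gamma_0-t|\le e^{X/B}\le T^{\beta/2}$. Lemma \ref{crit} would then give $\zeta(\rho_0)\ne0$. This proves (a). Part (b) follows from (a) and Lemma \ref{crit} with $\tau=t$ if $X\le L/2$, and it is classical if $X>L/2$.

For (c) it suffices to show that $\mu(\mathcal B_x)\ll e^{-\delta x/2}$. Let $P$ be a Dirichlet polynomial and $j\ge1$. The sub-mean value inequality on discs of radius $1/L$ gives
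\begin{equation}\label{sub}
\int_I\sup_s|P(s+it)|^{2j}\d\mu\ll e^{4x/B}\sup_{L(\re s-1/2)\ge x-1}\int_I|P(s+it)|^{2j}\d\mu,
\end{equation}
where the first supremum is over the rectangle in the definition of $\mathcal B_x$. Fix $s$ with $L(\re s-\hh)\ge x-1$.

The polynomial $Q_{Y_1}-Q_{Y_0}$ is supported on $[T^\delta,T^{\theta-4\delta}]$. Its higher prime powers contribute $O(Le^{-\delta x})$ pointwise. In the mean square of the sum over primes, the diagonal is $O(L^2e^{-2\delta x})$. For distinct primes $p\in(P_1,2P_1]$ and $p'\in(P_2,2P_2]$, the numbers $\log(p/p')$ are $(4P_1P_2)^{-1}$-separated. By \eqref{spec}, only $O(T^{2\kappa}(1+P_1P_2/H))$ of them lie in the support of $\widehat\mu$. So the off-diagonal terms contribute
\[
\ll e^{-2\delta x}L^4T^{2\kappa}\big(T^{-\delta}+T^{\theta-4\delta}/H\big)\ll e^{-2\delta x},
\]
provided that $\kappa\le\delta/4$. By \eqref{sub}, the second event in \eqref{bad} has measure $\ll e^{4x/B-\delta x}\le e^{-\delta x/2}$.

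In $Q_{AL/x}$ the higher prime powers contribute $O(L/x)$, which is less than $\epsilon_0L/2$. Let $P$ be the sum over primes, viewed as a Dirichlet polynomial in $it$, and let $\|\cdot\|$ denote the $\ell^2$-norm of the coefficients. Then $\|P\|\le CL/x$ for a constant $C$. Take $j=\lfloor x/(20A)\rfloor$, so that $P^j$ has length at most $T^{1/10}$. If a Dirichlet polynomial $R_1$ is supported on integers with at most $v$ prime factors, the Cauchy--Schwarz inequality gives
\begin{equation}\label{fock}
\|PR_1\|^2\le(v+1)\|P\|^2\|R_1\|^2.
\end{equation}

For the short resonator, orthonormality and \eqref{fock} give
\[
\int|P|^{2j}\d\mu=\|P^jR\|^2\le(\lambda+j)^j(CL/x)^{2j}.
\]
As $\lambda\le x^{3/2}$, the first event in \eqref{bad} has measure $\ll e^{4x/B}(C'x^{-1/2})^j\ll e^{-\delta x/2}$.

For the long resonator, \eqref{spec}, the mean value theorem for Dirichlet polynomials and \eqref{fock} give
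\[
\int_I|P|^{2j}\d\mu\ll T^{2\kappa}j!\,(CL/x)^{2j}.
\]
So the first event has measure $\ll T^{2\kappa}x^{-x/(50A)}$. Here $x\log x\ge\varepsilon L/8$, and $A$ does not depend on $\kappa$. If $\kappa\le\varepsilon/(1600A)$, the measure is $\ll x^{-x/(100A)}\ll e^{-\delta x/2}$.
\end{proof}

\section{Proof of Theorem \ref{long}}\label{plong}
In the range of Theorem \ref{long}, Lemma \ref{size} gives $V_n\asymp U$. We prove the lower bound $\gg U$ in that range, and at the same time for all $\hh\le\sigma\le1$ under RH. Take $\xi=\log y$, and recall that $h\ge1/L$, so that $U\ge L^{-2}$.

\subsection{Choice of the primes}
Split the dyadic numbers $x\le J$ into the three ranges
\[
hx\le|\sin(h\xi/2)|,\qquad|\sin(h\xi/2)|<hx\le1,\qquad hx>1.
\]
In the first and third ranges, $w(x)$ varies by a factor of at most $2$. In the second, $w(x)\asymp hx$, so $\sum w(x)^2$ is dominated by its last term. Hence there are $N\ge1$ consecutive dyadic numbers $D_0,2D_0,\dots,D\le J$ on which $w(x)\asymp w(D)$, and such that
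\[
U\ll y^{1-\sigma}\ell^{-n-1}w(D)\sqrt N.
\]
Write $x_p=\log(p/y)$. For a small constant $c>0$, put
\[
\PP=\{p:D_0<x_p\le2D\},\qquad q_p=\frac{cy}{Np\,x_p^2}.
\]
Since $\sum_{x<x_p\le2x}1/p\ll x/\ell$, summation over the $N$ blocks gives
\[
\sum_{p\in\PP}q_p\log(e/q_p)\ll\frac{cL}N\sum_x\frac{\log(eN/c)+x}x\ll cL\log(e/c).
\]
So \eqref{entropy} holds if $c$ is small. Let $\mu$ be the long resonator. For $p\in\PP$ we have $\log p\asymp\ell$ and $p^{-a}\asymp y^{-a}$. By \eqref{bias} and \eqref{block},
\begin{equation}\label{mean}
\int\mathcal D\d\mu\ge\frac14\sum_{p\in\PP}d_p\sqrt{q_p}\gg\frac{y^{1-\sigma}}{w(D)\ell^n\sqrt N}\sum_{p\in\PP}\frac{\sin^2(\frac h2\log p)}{p\,x_p}\gg\frac{y^{1-\sigma}w(D)\sqrt N}{\ell^{n+1}}\gg U.
\end{equation}

\subsection{Conclusion}
The function $\mathcal D$ is even and is $O(L^6)$. By \eqref{mean} and \eqref{tail}, there is $t_0\in I$ with $\mathcal D(t_0)\gg U$. Under RH we have $\mathcal Z(t_0)=0$.

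If instead $a\ge\varepsilon/\ell$, we apply Proposition \ref{dens} with $\varepsilon L/(4\ell)\le x_*\le\varepsilon L/(2\ell)$. By (c), the points with $X(t)>x_*$ contribute negligibly to \eqref{mean}, so we may also require that $X(t_0)=x_*$. By (a), every zero with $b\ge a$ then satisfies $|\gamma-t_0|\ge L^2$. Hence $\mathcal Z(t_0)\ll L^{-10}$, by \eqref{decay}.

If $\sigma\ge\frac34$, then $D\le4$ and the sum $\mathcal E$ is empty. If $\sigma<\frac34$, then $\mathcal E\ll hL^{1/20}=o(U)$, because $w(1)\ge h$. Proposition \ref{conv} and \eqref{pos} now give a point $t_1$ with $|t_1-t_0|\le L$ and
\[
\re\{\omega\,\Delta_h\LL_n(\sigma+it_1)\}\gg U.
\]
We take $t=t_1-h/2$.\qed

\section{Proof of Theorem \ref{short}}
Let $\lambda_0$ be a large constant. No implied constant depends on $\lambda_0$ until it is fixed at the end of the proof. Take $n=0$, $\omega=\mp i$, and
\[
D=\min\{1/h,1/a,L/\lambda_0\}\ge\ell,\qquad\xi=6D,\qquad\lambda=L/D\ge\lambda_0.
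\]
Then $w(D)\asymp hD$. Let $\PP=\{p:7D<\log p\le8D\}$ and $q_p=c\lambda/p$. Condition \eqref{entropy} holds if $c$ is small and $\lambda_0\ge\max\{1/c,16/\kappa\}$.

Since $q_p\le p^{-1/2}$, we have $f(m)^2\le m^{-1/2}$. So every $m\in\M$ is at most $T^{2\kappa}$ and has at most $\lambda$ prime factors. Let $\mu$ be the short resonator. By \eqref{diag}, Lemma \ref{res} and \eqref{block},
\begin{equation}\label{mean2}
\int\mathcal E\d\mu=0,\qquad\int\mathcal D\d\mu\gg\frac{\sqrt\lambda}{w(D)}\sum_{p\in\PP}\frac{\sin^2(\frac h2\log p)}p\gg hD\lambda^{1/2}.
\end{equation}
Restricting these integrals to $I$ changes them by $O(T^{-1})$.

Under RH we have $\mathcal Z=0$. Without RH, note that $x\mapsto\widehat K(Dx)$ is supported in $[-9,9]$, and that it and each of its derivatives are uniformly bounded. Thus $K''(u-iv)\ll D^3e^{9Dv}(1+D|u|)^{-3}$ for $v\ge0$. As $K$ is real on the real line and $hD\le1$,
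\[
\im(\Delta_hK)(u-iv)\ll hvD^3e^{9Dv}(1+D|u|)^{-3}.
\]
Only this imaginary part enters $\mathcal Z$, since $\omega=\mp i$. Therefore
\[
\mathcal Z(t)\ll hD\sum_{b>0}\frac{(Db)^2e^{9Db}}{(1+D|\gamma-t|)^3}.
\]
Apply Proposition \ref{dens} with $\lambda^{2/3}\le x_*<2\lambda^{2/3}$, and write $X=X(t)$. Since $B\log\lambda\le X$, part (a) gives
\[
Db\le\lambda^{-1}\big(2X+B\log(1+D|\gamma-t|)\big).
\]
Using this, and then (b) with $\max\{X,\lambda\}$ in place of $X$, we get
\[
\mathcal Z(t)\ll hD\,\frac{X^2}{\lambda^2}e^{18X/\lambda}\sum_\rho(1+D|\gamma-t|)^{-2}\ll hD\,\frac{X^2}\lambda e^{19X/\lambda}.
\]
By (c), it follows that $\int_I|\mathcal Z|\d\mu\ll hD\lambda^{1/3}$.

We now fix $\lambda_0$ so large that this is less than half of the lower bound in \eqref{mean2}. Integrating the formula of Proposition \ref{conv} over $I$ and using \eqref{pos}, we find $t$ within distance $L$ of $I$ such that
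\[
\pm\Delta_hS(\sigma,t)\gg hD\lambda^{1/2}=h(LD)^{1/2}.
\]
Since $D\asymp(h+a+1/L)^{-1}$, the theorem follows.\qed

\section{Proof of the remaining statements}

\subsection{Proof of Theorem \ref{main}}
In case (i), Section \ref{plong} with $\omega=\pm i^{n-1}$ and \eqref{same} give the lower bound $\gg U$. When the second term in Lemma \ref{size} is present, it is supplied by Theorem \ref{short} on $[T/2,T]$.

In case (ii) we use Theorem \ref{long} with the same $\omega$. For $n\le1$ we conclude by \eqref{same}. For $n=2$, the functions $S_2$ and $\widetilde S_2$ have the same derivative on the interval $[t,t+h]$ given by that theorem, and hence the same increment.

In case (iii) we have $U\asymp h(L\ell\log\ell)^{1/2}$, so the second term in Lemma \ref{size} dominates. Theorem \ref{short} then suffices.\qed

\subsection{Proof of Corollary \ref{cor}}
Apply Theorem \ref{long} with $h=1/\ell$, for $n=1$ and for $n=0$, in the directions $i\omega$ and $-i\omega$ respectively. On the resulting intervals, $\partial_t\LL_1=-i\log\zeta$ and $\partial_t\LL_0=i\zeta'/\zeta$. The mean value theorem and \eqref{explicit} complete the proof, since $\log J\asymp|\log a|$.\qed

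\subsection{Proof of Proposition \ref{limit}}
We adapt the usual entropy proof of the edge-isoperimetric inequality. Put $\alpha_p=\sum_m|f(m)f(mp)|\le1$, and let $c_p$ be its coefficient in the statement. The function $\Phi(\alpha)=\alpha^2\log(e^2/\alpha)$ is increasing and convex on $[0,1]$.

If a probability distribution $(\pi_j)$ on $\mathbb Z$ has largest mass $1-q$, then $\alpha:=\sum\sqrt{\pi_j\pi_{j+1}}\le3\sqrt q$. Its entropy is therefore $\gg q\log(e/q)\gg\Phi(\alpha)$. Choose $m$ at random with law $|f|^2$, and apply this to the exponent of $p$ in $m$, conditioned on all the other exponents. By the chain rule, these conditional entropies sum to at most the entropy of $m$, which is at most $L$. Jensen's inequality gives
\[
\sum_p\Phi(\alpha_p)\ll L.
\]

By the Cauchy--Schwarz inequality, the primes $p>y$ with $\alpha_p\le(y/p)^{1/4}$ contribute $O(V_n)$ to $\sum c_p\alpha_p$. For the other primes we use $|\sin(\frac h2\log p)|\le w(1)(1+|\log(p/y)|)$, with $\xi=\log y$. If $p>y$ and $\alpha_p>(y/p)^{1/4}$, then
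\[
c_p\alpha_p\le c_p(p/y)^{1/4}\alpha_p^2\ll w(1)y^{-\sigma}\ell^{-n}\alpha_p^2,
\]
and these terms sum to $O(w(1)y^{1-\sigma}\ell^{-n-1})$. The same bound holds for $\sum_{p\le y}c_p$, since $\sigma\le\sigma_0$. It is $O(V_n)$ by Lemma \ref{size}.\qed

\end{document}
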